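\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmstar}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\SL}{\operatorname{SL}_2(\bbZ)}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Equivariant Witten genera]
{Equivariant Witten genera and Hirzebruch's prize conditions}
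\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirzebruch asked for a spin 24-manifold with $p_1=0,$ $\hat A=1$ and
$\hat A(T)=0$ on which the Monster acts, and Gettig has shown that no
connected one exists. It is shown that these conditions can be met in some
dimension $24\ell,$ with equivariant Witten genus exactly the $\ell$th tensor
power of the moonshine module. The proof rests on a determination, for every
finite group and in all large dimensions divisible by four, of the rational
image of the equivariant Witten genus. The image is cut out by explicit
conditions on the exponents at the cusps.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Witten} Witten localized the index of the Dirac operator on the loop
space of a spin manifold $X$ to the constant loops, obtaining the series
\begin{equation*}
Z(X)=q^{-\dim X/24}\ind\Big(D\otimes\bigotimes_{i\ge1}S_{q^i}T_{\bbC}X\Big).
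\end{equation*}
If $p_1(X)$ vanishes rationally then $W(X)=\eta^{\dim X}Z(X)$ is a modular
form. If a finite group $G$ acts on $X$ and its spin structure then both
series have coefficients in the representation ring $R(G).$ Hirzebruch
\cite[\S6.3]{HBJ} noted that in dimension 24 the conditions
\begin{equation*}
p_1(X)=0,\quad \hat A(X)=1,\quad \hat A(X,T_{\bbC}X)=0
\tag{$*$}
\end{equation*}
give $Z(X)=j-744,$ and his `prize question' asks for such a manifold with an
action of the Monster, $\bbM.$ The hope was to recover the moonshine module
$V^\natural=q^{-1}+V_2^\natural q+\cdots$ of \cite{FLM} from twisted Dirac
operators. The manifold was found by Mahowald and Hopkins \cite{MH}, and the
image of the non-equivariant Witten genus is known in all dimensions, see
Hopkins \cite{Hopkins} and Devalapurkar \cite{Dev}. However, Gettig
\cite{Gettig} has proved that $\bbM$ cannot act non-trivially on a connected
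24-manifold satisfying $(*).$ Here we show that the question has a positive
answer after passage to a tensor power.

\begin{thmstar}
For some $\ell\ge1$ there is a closed connected spin manifold $X$ of
dimension $24\ell,$ with $p_1(X)=0$ in $H^4(X;\bbQ),$ and a faithful smooth
action of $\bbM$ on $X$ and its spin structure, such that
\[
Z(X)=(V^\natural)^{\otimes\ell}\quad\text{in }R(\bbM)((q)).
\]
In particular $X$ satisfies $(*),$ and
$\ind(D\otimes S^2T_{\bbC}X)=\ell\,V_2^\natural.$
\end{thmstar}

As in Hirzebruch's question, the dimension of $X$ is the central charge of the
module. This is what makes $\hat A(X)=1.$ It also rules out multiplication of
the genus by a power of the discriminant $\Delta,$ so the cusps of the modular
curves cannot be ignored, and they do carry obstructions. These are found in
Theorem~\ref{T:rational}. For any finite $G,$ and any large dimension
divisible by four, it gives a necessary and sufficient condition for a
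multiple of a series to be the Witten genus of a connected manifold with
$p_1=0$ and a faithful action. The moonshine module satisfies the condition,
whereas the $E_8$ lattice algebra with suitable inner automorphisms does not.
The multiple is then removed, at the cost of taking a power, in
Theorem~\ref{T:power}, which also holds for any $G.$

We obtain no bound on $\ell,$ and the torsion in $p_1$ is not controlled. Nor
do we decide whether a multiple of $V^\natural$ occurs in dimension 24.

The modular behaviour of equivariant elliptic genera, and its resemblance to
moonshine, have been studied by Devoto \cite{Devoto}, Baker and Thomas
\cite{BT} and Ganter \cite{Ganter}. Monster actions in dimensions $24\ell,$
for a different sequence of genera, are suggested in \cite[\S6]{Dev}. The
span of fixed-point contributions was studied, for the elliptic genera of
toric varieties, by Borisov and Gunnells \cite{BG}. Our use of multiplicative
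induction and $p$th powers is modelled on Quillen's $F$-isomorphism theorem
\cite{Quillen}.

The series contributed by fixed points are described in \S\ref{S:fixed} and
their span is computed in \S\ref{S:cusps}, which leads to the rational
classification in \S\ref{S:rational}. A power of a given series is
approximated by a genus modulo a prime $p$ in \S\ref{S:tame}, and the error
is shown to be nilpotent in \S\ref{S:wild}. The Theorem is deduced in
\S\ref{S:construction}. The two appendices contain a bordism construction
which kills $p_1$ and the properties of the Thompson series that are needed.

\section{Fixed-point series}\label{S:fixed}

By a \emph{$G$-manifold} is meant a closed spin manifold with a smooth action
of $G$ lifted to the spin structure. It is \emph{effective} if no $g\ne1$
fixes a component pointwise, and \emph{rationally string} if $p_1$ vanishes
in rational cohomology. Negative multiples are formed by reversing
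orientation, so virtual $G$-sets are $G$-manifolds of dimension $0.$ From
\cite[Proposition 4.6]{Hopkins} and \cite[Theorem 1.1]{Dev} we take the facts
that the genera of string manifolds span the rational modular forms of level
one, and that they include
\begin{equation}
E_4^a\Delta^b\ (a\ge1),\qquad 24\Delta^b,\qquad \Delta^{24b}.
\label{E:scalars}
\end{equation}
In particular every integral form of level one and weight divisible by $288$
is such a genus.

With $q=e^{2\pi i\tau}$ and $G_2=-E_2/24,$ set
\[
\Phi(x)=2\sinh(x/2)\prod_{i\ge1}\frac{(1-q^ie^x)(1-q^ie^{-x})}{(1-q^i)^2},
\qquad \sigma(x)=e^{G_2x^2}\Phi(x).
\]
The coefficient of $x^j$ in $x/\sigma(x)$ is a rational form of level one and
weight $j.$ For $r\in\bbQ\setminus\bbZ$ let
\[
B_r(x)=\frac{e^{-G_2x^2}}{\Phi(x+2\pi ir)}=\sum_{j\ge0}b_j(r)x^j.
\]
We give $b_j(r)$ weight $j+1$ and let $\SL$ act on $B_r$ through the slash
operators on its coefficients. Throughout, $(c,d)$ is the bottom row of
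$\gamma\in\SL.$

\begin{lemma}\label{L:transform}
If $cr\in\bbZ$ then
\begin{equation}
B_r|\gamma=(-1)^{cr}e^{\pi icdr^2}B_{dr}.
\label{E:untwisted}
\end{equation}
If the fractional part $\theta=\{cr\}$ is not zero then, with
$\xi=e^{2\pi idr}$ and for some root of unity $\omega,$
\begin{equation}
e^{G_2x^2}B_r|\gamma=\omega\,q^{\theta(1-\theta)/2}e^{(\frac12-\theta)x}
\prod_{i\ge1}\frac{(1-q^i)^2}
{(1-\xi q^{i-1+\theta}e^x)(1-\xi^{-1}q^{i-\theta}e^{-x})}.
\label{E:twisted}
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=c\tau+d.$ The classical laws
\[
\Phi(x/\rho;\gamma\tau)=\rho^{-1}e^{cx^2/4\pi i\rho}\Phi(x;\tau),\qquad
G_2(\gamma\tau)=\rho^2G_2(\tau)-c\rho/4\pi i
\]
give
$e^{G_2x^2}B_r|\gamma=e^{-crx-\pi icr^2\rho}/\Phi(x+2\pi ir\rho).$
Now remove the integer part $l$ of $cr$ using
$\Phi(y+2\pi il\tau)=(-1)^lq^{-l^2/2}e^{-ly}\Phi(y).$
\end{proof}

The right side of \eqref{E:twisted} expands as
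$\sum_{m\in\bbZ}\beta_me^{(m+\frac12-\theta)x},$ where
\begin{equation}
\beta_m\in q^{\theta(1-\theta)/2+m\theta}\,\bbC[[q]]^\times,\qquad
\beta_{-m}\in q^{\theta(1-\theta)/2+m(1-\theta)}\,\bbC[[q]]^\times,
\qquad m\ge0.
\label{E:beta}
\end{equation}

\begin{definition}
For $n>1,$ an \emph{admissible list} is a finite list of integers $w_\alpha,$
none divisible by $n,$ which generate $\bbZ/n$ and have even sum. Its
\emph{type} is $s=\frac12\sum w_\alpha^2\in\bbZ/n.$ A \emph{fixed-point
series} of type $s$ is a product
\[
v=\varphi\prod_\alpha b_{j_\alpha}(w_\alpha/n)
\]
over such a list, with $\varphi$ a rational form of level one. For even $k,$
let $\cV_n^k$ be the $\bbQ$-span of the fixed-point series of weight $k,$ and
let $\cV_1^k$ be the space of rational forms of level one and weight $k.$
\end{definition}

Since $\sum w_\alpha$ is even, $v$ has coefficients in $\bbQ(\zeta_n),$ and
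the automorphism $\psi^d:\zeta_n\mapsto\zeta_n^d$ acts on it by multiplying
each $w_\alpha$ by $d.$ So \eqref{E:untwisted} gives
\begin{equation}
v|\gamma=e^{2\pi iscd/n^2}\psi^dv,\qquad\gamma\in\Gamma_0(n).
\label{E:law}
\end{equation}

Let $M$ be a $G$-manifold of dimension $2k,$ $k$ even, and let $g$ have order
$n.$ The Lefschetz formula \cite{AH}, \cite{BoTa} is a sum over the fixed
components $P$ of $g,$
\begin{equation}
W(M)(g)=\sum_P\pm\int_Pe^{G_2p_1(M)}\prod_i\frac{x_i}{\sigma(x_i)}
\prod_\alpha B_{w_\alpha/n}(y_\alpha).
\label{E:Lefschetz}
\end{equation}
Here the $x_i$ and $y_\alpha$ are the formal roots of the tangent and normal
bundles of $P$ and the $2\pi w_\alpha/n$ are the rotation angles. If $n$ is
even then so is $\sum w_\alpha,$ because the lift of $g$ has $n$th power one.
If $n$ is odd this can be arranged by adding $n$ to one $w_\alpha.$ It
follows that for $M$ rationally string $W(M)(g)$ is a modular form on
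$\Gamma(n^2).$

Let $W_0(M)(g)$ be given by \eqref{E:Lefschetz} with the factor
$e^{G_2p_1(M)}$ deleted.

\begin{proposition}\label{P:covers}
If $M$ is effective then $W_0(M)(g)\in\cV_n^k.$ As $M$ runs over the
effective $\langle g\rangle$-manifolds of dimension $2k$ these series span
$\cV_n^k.$
\end{proposition}

\begin{proof}
We may suppose $n>1.$ If the $w_\alpha$ at some $P$ failed to generate
$\bbZ/n$ then a non-trivial power of $g$ would fix a component of $M.$ This
gives the first statement.

Let $r=w/n$ have denominator $n'>1.$ Let $L=\mathcal O(2,\dots,2)$ on
$(\bbP^1)^{j+1},$ put $x=c_1(L),$ and let $Y_j(r)$ be the $n'$-fold cyclic
cover branched along a smooth divisor in $|L^{n'}|.$ Let $g$ act on the fibre
coordinate by $e^{2\pi ir}.$ The canonical bundle is the pull-back of a
square, and $g$ acts on the pulled-back square root through a square root of
$e^{-2\pi ir}.$ Thus the product of the $Y_{j_\alpha}(w_\alpha/n)$ over an
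admissible list is an effective $\langle g\rangle$-manifold.

The fixed set of $g$ in $Y_j(r)$ is the branch divisor, with normal bundle
$L,$ and $(\bbP^1)^{j+1}$ is stably parallelizable. So this factor
contributes
\[
\pm\int_{(\bbP^1)^{j+1}}\sigma(n'x)B_r(x)
\]
to $W_0.$ This is a non-zero multiple of $b_j(r)$ plus a combination of the
$b_i(r),$ $i<j,$ with coefficients of level one. The result follows by
induction on $\sum j_\alpha,$ taking products with string manifolds on which
$g$ acts trivially.
\end{proof}

\section{Conditions at the cusps}\label{S:cusps}

Next we identify $\cV_n^k$ in large weight. Fix $n>1.$ The map
$\gamma\mapsto c/n$ is a homomorphism of $\Gamma_1(n)$ onto $\bbZ/n$ with
kernel $\Gamma=\Gamma_1(n)\cap\Gamma_0(n^2).$ A form $h$ on $\Gamma$ is
therefore a sum of forms $h_s$ of \emph{type} $s\in\bbZ/n,$ meaning that
$h_s|\gamma=e^{2\pi isc/n^2}h_s$ for $\gamma\in\Gamma_1(n).$ By
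\eqref{E:law} this agrees with the earlier use of the word.

\begin{definition}\label{D:N}
Let $\Sigma(c,s)$ be the set of numbers
\begin{equation}
l+\sum_\alpha\Big(\frac{\theta_\alpha(1-\theta_\alpha)}2
+m_\alpha\theta_\alpha\Big),\qquad
\theta_\alpha=\Big\{\frac{cw_\alpha}n\Big\},
\label{E:Sigma}
\end{equation}
where $(w_\alpha)$ is admissible of type $s$ and $l,$ $m_\alpha$ are
non-negative integers. For even $k$ let $\cN_n^k$ be the space of modular
forms $h$ of weight $k$ on $\Gamma$ such that
\begin{enumerate}
\item[N.i)] $h$ has coefficients in $\bbQ(\zeta_n)$ and $h|\gamma=\psi^dh$
for $\gamma\in\Gamma_0(n^2),$
\item[N.ii)] for all $s$ and all $\gamma\in\SL,$ the exponents of $q$ in
$h_s|\gamma$ lie in $\Sigma(c,s).$
\end{enumerate}
We also set $\cN_1^k=\cV_1^k.$
\end{definition}

By \eqref{E:law} and \eqref{E:beta}, $\cV_n^k\subset\cN_n^k;$ the exponents
of $\beta_{-m}$ are accounted for by changing the sign of $w_\alpha.$ Note
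that $\Sigma(c,s)$ consists of positive numbers unless $n\mid c.$

There is a simple sufficient condition for N.ii). Write $e=n/\gcd(c,n).$

\begin{lemma}\label{L:bound}
If $h$ is a form on $\Gamma$ and $h|\gamma=O(q^{1-1/e})$ for every $\gamma$
then $h$ satisfies \textup{N.ii)}.
\end{lemma}

\begin{proof}
Each $h_s$ is a combination of translates of $h$ by $\Gamma_1(n),$ so obeys
the same bound. If $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
then $\gamma T^e\gamma^{-1}\in\Gamma_1(n).$ So the exponents at $\gamma$ of
all forms of type $s$ lie in one class modulo $1/e.$ For $e=1$ they are
integers and there is nothing more to prove.

For $e>1$ choose $w$ prime to $2n$ with $\{cw/n\}=1/e,$ and then
$1\le l\le2e$ with $lw^2\equiv2s \bmod 2e.$ This $l$ is even. Start from the
list of $l$ copies of $w,$ which has type $s$ if $e=n.$ If $e<n,$ write
$2s-lw^2=2e\mu$ and choose $t$ with $tw\equiv\mu\bmod n.$ Replace one entry
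by $w+et$ and append $l'$ copies of $e,$ where $l'\equiv-t^2\bmod 2n.$ The
result is admissible of type $s,$ and has $l$ entries with
$\theta_\alpha=1/e,$ the others having $\theta_\alpha=0.$ So $\Sigma(c,s)$
contains $\kappa+m/e$ for all $m\ge0,$ where
$\kappa=l(e-1)/2e^2\le1-1/e.$ Finally $\kappa$ is the leading exponent at
$\gamma$ of $\prod b_0(w_\alpha/n),$ so it lies in the required class modulo
$1/e.$
\end{proof}

\begin{proposition}\label{P:span}
For all sufficiently large even $k,$ $\cV_n^k=\cN_n^k.$
\end{proposition}

For the proof let $\cA=\bbC[E_4,E_6].$ Let $\cN$ be the graded $\cA$-module
of complex forms of even weight on $\Gamma$ satisfying N.ii), and let
$\cV\subset\cN$ be the complex span of the $\cV_n^k.$ The quotient is
examined first at interior points and then at infinity.

\begin{lemma}\label{L:interior}
If $h\in\cN$ has type $s$ and $\operatorname{Im}\tau_0>0$ then
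$\varphi h\in\cV$ for some form $\varphi\in\cA$ with $\varphi(\tau_0)\ne0.$
\end{lemma}

\begin{proof}
Write $b_j=b_j(1/n).$ These all transform by the same character of
$\Gamma_1(n),$ and $b_0$ has no zeros in the upper half plane. Choose $l\ge2$
with $l\equiv2s\bmod2n.$ Then $h'=h/b_0^{l-1}$ transforms by that character
too.

Let $\gamma_1=1,\gamma_2,\dots,\gamma_N$ represent $\Gamma_1(n)\backslash\SL.$
Their bottom rows are distinct modulo $n.$ So at $\tau_0$ the functions
$B_{1/n}|\gamma_i$ of $x$ have disjoint non-empty sets of poles, and are
linearly independent. Hence some $N\times N$ minor $D$ of the matrix
$(b_j|\gamma_i)$ does not vanish at $\tau_0.$ By Cramer's rule
$Dh'=\sum_tD_tb_{j_t},$ where $D_t$ has its $t$th column replaced by
$(h'|\gamma_i).$ The group $\SL$ permutes and rescales the rows, so $D$ and
the $D_t$ transform by a single character, necessarily of order dividing 12.
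Thus $D^{12}$ and the $D^{11}D_t$ have level one, and we may take
$\varphi=\Delta^aD^{12}$ with $a$ large.
\end{proof}

\begin{lemma}\label{L:cusp}
If $h\in\cN$ has type $s$ then $\varphi h\in\cV$ for some form
$\varphi\in\cA$ with non-zero constant term.
\end{lemma}

\begin{proof}
For a form $v$ let $\hat v=(v|\gamma)_{\gamma\in\SL}$ be the vector of its
expansions. For the forms considered here it lies in a fixed finitely
generated $\bbC[[q]]$-module, all submodules of which are $q$-adically closed.

Fix $r=w/n\notin\bbZ.$ We claim that the $\bbC[[q]]$-span of the
$\hat b_j(r)$ contains
\begin{enumerate}
\item[(a)] for $0<\theta<1$ and $m\ge0,$ the vector with entry $\beta_m$
where $\{cr\}=\theta$ and zero elsewhere,
\item[(b)] for $0<t<1,$ a vector with non-zero constant entries where
$cr\in\bbZ$ and $\{dr\}=t,$ and zero elsewhere.
\end{enumerate}
The span is also that of the Taylor coefficients of
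$(e^{G_2x^2}B_r|\gamma)_\gamma.$ In $1/\Phi(y)-1/(2\sinh(y/2))$ each power of
$q$ has as coefficient a Laurent polynomial in $e^{y/2}$ with odd exponents.
So, modulo a given power of $q,$ all entries are combinations of finitely
many functions $e^{\lambda x}$ and $1/\sinh(x/2+\pi it).$ These are linearly
independent near $x=0,$ so the coefficient of any one of them is a finite
linear combination of Taylor coefficients. Taking the coefficient of
$e^{(m+\frac12-\theta)x}$ gives (a) and that of $1/\sinh(x/2+\pi it)$ gives
(b), to any $q$-adic precision. This proves the claim.

Now fix $\gamma$ and $\nu\in\Sigma(c,s),$ written as in \eqref{E:Sigma}. If
$e<n$ append $2n$ copies of $e$ to the list, which changes neither $\nu$ nor
$s.$ For each $\alpha$ take the vector (a) with $m=m_\alpha,$ or the vector
(b), which is non-zero at $\gamma.$ Multiply these together and by $q^l.$ The
product has entry in $q^\nu\bbC[[q]]^\times$ at $\gamma.$ It vanishes at
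$\gamma'$ unless $c'\equiv c\bmod n$ and $d'\equiv d\bmod n/e,$ that is unless
$\gamma'\in\Gamma_1(n)\gamma\langle T\rangle.$ On this double coset a
$\bbC[[q]]$-combination of vectors of type $s$ is determined by its entry at
$\gamma.$ There are finitely many double cosets and finitely many classes of
exponents modulo $1.$ So N.ii) shows that
\[
\hat h=\sum_ia_i\hat v_i,\qquad a_i\in\bbC[[q]],
\]
for finitely many fixed-point series $v_i.$ Comparing the entries at $\gamma$
and $-\gamma,$ those of odd weight may be dropped.

Multiply $h$ and the $v_i$ by powers of $E_6/E_4\in\bbC[[q]]^\times$ to bring
them to weight zero. By Galois theory, modular functions which are linearly
independent over $\bbC(j)$ have vectors which are linearly independent over
$\bbC((q)).$ So the relation amounts to a finite linear system over
$\bbC(j),$ solvable in the completion $\bbC[[q]]$ of the local ring at
$j=\infty.$ It is then solvable in the local ring itself, and clearing
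denominators gives $\varphi.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:span}]
The $\cA$-module $\cN/\cV$ is finitely generated. By the two lemmas its
support does not meet $\operatorname{Proj}\cA,$ so it vanishes in large
weight. Then any $h\in\cN_n^k$ is a sum $\sum a_iv_i$ of fixed-point series,
and the $a_i$ may be taken in $\bbQ(\zeta_n).$ Applying
$\gamma\in\Gamma_0(n^2)$ and using N.i) and \eqref{E:law} gives
$\psi^dh=\sum a_i\psi^dv_i,$ that is $h=\sum(\psi^d)^{-1}(a_i)v_i.$ Averaging
over $d\in(\bbZ/n)^\times$ makes the coefficients rational.
\end{proof}

\section{Rational realization}\label{S:rational}

For a cyclic group $C$ of order $n$ let
\[
\epsilon_C=\prod_{p\mid n}\big(p-[C/C^p]\big).
\]
This virtual $C$-set has character equal to a non-zero constant on the
generators of $C$ and to zero elsewhere.

\begin{theorem}\label{T:rational}
For each finite group $G$ there is a $k_0$ with the following property. Let
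$k\ge k_0$ be even and $f\in(R(G)\otimes\bbQ)[[q]].$ Then a positive multiple
of $f$ equals $W(X)$ for some connected, effective, rationally string
$G$-manifold $X$ of dimension $2k$ if and only if $f(g)\in\cN^k_{|g|}$ for
every $g\in G.$
\end{theorem}

\begin{proof}
Necessity holds for all even $k,$ by Proposition~\ref{P:covers} and the
inclusion $\cV_n^k\subset\cN_n^k.$

Conversely, let $C=\langle g\rangle.$ By Propositions~\ref{P:covers} and
\ref{P:span} there is a rational combination $M_C$ of effective $C$-manifolds
with $W_0(M_C)(g)=f(g).$ By Proposition~\ref{P:kill} these may be taken to be
rationally string, so that $W(M_C)(g)=f(g).$ Galois conjugation gives the
same equation at every generator of $C.$ The genus of
$G\times_C(\epsilon_C\times M_C)$ is therefore a non-zero constant multiple
of $f$ at the conjugates of these generators, and vanishes elsewhere. A
suitable sum over the conjugacy classes of cyclic subgroups is an effective
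rationally string $G$-manifold whose genus is a multiple of $f.$

Every component of an effective manifold meets free orbits. Connected sums
along such orbits make it connected, without changing the genus or the
vanishing of $p_1.$
\end{proof}

Condition N.ii) is a real restriction. Let $\alpha$ be a root of the $E_8$
lattice and let $g$ act on the lattice vertex algebra through the character
$e^{2\pi i\langle\alpha,\cdot\rangle/n}.$ Its graded trace, multiplied by
$\eta^8,$ is
\[
h=\sum_{\lambda\in E_8}e^{2\pi i\langle\alpha,\lambda\rangle/n}
q^{\langle\lambda,\lambda\rangle/2}.
\]
By Poisson summation this has leading exponent $1/n^2$ at the cusp
$(c,d)=(1,0).$ On the other hand every element of $\Sigma(1,s)$ is at least
$(n-1)/2n^2.$ So for $n\ge4,$ and $\varphi$ of level one with non-zero
constant term, $\varphi h$ is never the value at $g$ of the genus of an
effective rationally string manifold.

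\section{Tame elements}\label{S:tame}

We now turn to integral questions, for series of the following kind.

\begin{definition}\label{D:positive}
A series $F\in R(G)[[q]]$ is \emph{positive}, of weight $k>0,$ if for each
$g,$ of order $n,$
\begin{enumerate}
\item[P.i)] $F(g)\in1+q\bbZ[[q]]$ is a modular form of weight $k$ on
$\Gamma_0(n),$
\item[P.ii)] every $F(g)|\gamma$ has algebraic integer coefficients,
\item[P.iii)] $F(g)|\gamma$ has no constant term if $n\nmid c.$
\end{enumerate}
\end{definition}

In this section and the next we fix a prime $p$ and a positive series $F$
whose weight $k$ is divisible by $288.$ Let $\cA_p$ be the ring of forms of
level one over $\bbZ_{(p)}$ with weights divisible by $288.$ A form of such a
weight will be called \emph{$p$-integral} if its expansions at all the cusps
have coefficients integral over $\bbZ_{(p)}.$ This holds if and only if it is
integral over $\cA_p.$

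\begin{lemma}\label{L:tame}
Let $C=\langle g\rangle\subset G$ have order $m$ prime to $p.$ There are
$\mu\ge1$ and an effective rationally string $C$-manifold $Y$ of dimension
$2k\mu$ such that
\[
W(Y)(g')\equiv F(g')^\mu\bmod p
\]
for each generator $g'$ of $C.$ Moreover all the values of $W(Y)$ on $C$ are
$p$-integral forms on $\Gamma_1(m).$
\end{lemma}

\begin{proof}
For $m=1$ this follows from \eqref{E:scalars}, so let $m>1$ and write $F$ for
$F(g).$ Let $\cT$ be the $\bbZ_{(p)}$-span of those products
\begin{equation}
\varphi\prod_\alpha b_0(w_\alpha/m),\qquad m\nmid w_\alpha,\qquad
\sum_\alpha w_\alpha^2\equiv0\bmod2m,
\label{E:T}
\end{equation}
which have weight divisible by $288,$ where $\varphi$ is the genus of a
string manifold. This is a ring containing $\cA_p.$ By
Lemma~\ref{L:transform} it lies in the ring $\cS$ of $p$-integral forms on
$\Gamma_1(m),$ and each monomial in the $b_0$ has $p$-integral inverse after
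multiplication by a power of $\Delta.$

If $w/m$ has denominator $m',$ take the $m'$-fold cyclic cover of $\bbP^1$
branched at $m'$ points if $m'$ is odd and at $2m'$ points if $m'$ is even.
As in Proposition~\ref{P:covers} it is spin, and it contributes $b_0(w/m)$
times an integer prime to $p.$ So, up to such a factor, \eqref{E:T} is the
value at $g$ of the genus of a product of surfaces and a string manifold.
This product is rationally string. The value at $g^a$ is either zero or a
multiple of \eqref{E:T} with $w_\alpha$ replaced by $aw_\alpha.$ The product
is effective if some $w_\alpha=1.$ With $u=b_0(1/m)^{288m},$ it therefore
suffices to show that
\begin{equation}
F^\mu\in u\cT+p\cS\quad\text{for some }\mu.
\label{E:goal}
\end{equation}
The congruence at the other generators then follows by Galois conjugation.

Let $\chi$ be a homomorphism from $\cT[F]$ to an algebraically closed field
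of characteristic $p;$ it extends to $\cS.$ We claim that $\chi(F)$ is
determined by $\chi|_{\cT},$ and that $\chi(u)=0$ implies $\chi(F)=0.$

Suppose first that $\chi(\Delta^{24})\ne0.$ Then $\chi(u)\ne0,$ and $\chi$
defines a point of the modular curve $Y_0(m)$ over $\bbZ_{(p)},$ on which
$F/\Delta^{k/12}$ is a regular function. It is enough to show that
$\chi|_{\cT}$ determines this point. For $m\ge4$ a point of $Y_1(m)$ is
determined by the two coefficients of its Tate normal form. In terms of
$\sigma_i=\Phi(2\pi\sqrt{-1}\,i/m)$ these are, up to sign,
\[
\sigma_3^3\sigma_1^5/\sigma_2^8\quad\text{and}\quad
\sigma_4\sigma_1^4/\sigma_2^5,
\]
the second being zero when $m=4.$ Otherwise each is a quotient of two
monomials in $\cT,$ on which $\chi$ does not vanish. For $m=2,3$ a coordinate
on $Y_0(m)$ is $t=(\eta(\tau)/\eta(m\tau))^{24/(m-1)},$ which is
$b_0(1/m)^{12}/\Delta$ times a power of $m.$ By \eqref{E:scalars},
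$\cT[\Delta^{-24}]$ contains $j,$ $jt$ and $24t.$ This determines $\chi(t)$
unless $\{m,p\}=\{2,3\}$ and $\chi(j)=0.$ In that case there is only one
possible value, since $j=(t+256)^3/t^2$ for $m=2$ and
$j=(t+27)(t+243)^3/t^3$ for $m=3.$

Suppose next that $\chi(\Delta^{24})=0.$ Then $\chi$ annihilates every cusp
form in $\cS.$ Both $u$ and $F$ vanish at the cusps with $m\nmid c.$ At the
others $F$ has constant term $1,$ while the constant terms $\kappa_a$ of $u$
are units over $\bbZ_{(p)}.$ So
\[
u\big(F-E_4^{k/4}\big)\quad\text{and}\quad
F\prod_a\big(u-\kappa_aE_4^{72m}\big)
\]
are cusp forms. If $\chi(u)\ne0$ it follows that $\chi(F)=\chi(E_4^{k/4}).$
If $\chi(u)=0$ then either $\chi(F)=0$ or $\chi(E_4^{72})=0.$ In the latter
case $\chi$ vanishes in all positive weights, by integrality, so again
$\chi(F)=0.$ This proves the claim.

The finite map $\cT/p\to\cT[F]/p$ thus induces a universal homeomorphism on
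spectra. Hence some $F^{p^r}$ is congruent modulo $p$ to an element
$y\in\cT,$ see \cite[Tag 0CNF]{Stacks}. By the second part of the claim $y$
lies in the radical of $(u,p)\subset\cT,$ and \eqref{E:goal} follows.
\end{proof}

\begin{proposition}\label{P:tame}
There are $\nu\ge1$ and an effective rationally string $G$-manifold $A$ of
dimension $2k\nu$ such that $z=F^\nu-W(A)$ has the following properties. Let
$g$ have order $n$ and let $p^a$ be the exact power of $p$ dividing $n.$ Then
\begin{enumerate}
\item[(i)] the coefficients of $z(g)$ lie in every prime above $p,$
\item[(ii)] $z(g)$ is $p$-integral, of level $p^aN'$ with $p\nmid N',$
\item[(iii)] $z(g)$ vanishes at the cusps with $n\nmid c.$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ and $Y$ be as in Lemma~\ref{L:tame} and let $H$ be the normalizer of
$C.$ The manifold $Y'=\operatorname{Map}_C(H,Y)$ is a product of $|H:C|$
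copies of $Y,$ so it is rationally string, and $H$ acts effectively on it.
Since $8\mid\dim Y,$ the action on the graded tensor product of the real
spinor bundles lifts this action to the spin structure. The index of the
product is the graded tensor product of the indices, so
\begin{equation}
Z(Y')(g;\tau)=\prod_iZ(Y)(g_i;l_i\tau).
\label{E:norm}
\end{equation}
Here the $l_i$ are the lengths of the cycles of $g$ on $H/C$ and $g_i\in C$
is conjugate to $g^{l_i}.$ In particular $W(Y')\equiv F^{\mu|H:C|}\bmod p$ at
the generators of $C.$ Replacing each $Y'$ by a power, we may assume that the
exponent is the same number $\nu$ for all $C.$

By Dress's description of the idempotents in the $p$-local Burnside ring
\cite{Dress}, there is a virtual $H$-set $e_C$ whose character is congruent
modulo $p$ to $1$ on the generators of $C$ and to $0$ on the other elements
of order prime to $p.$ Let $A$ be the sum of the
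$G\times_H(e_C\times Y')$ over the conjugacy classes of cyclic subgroups of
order prime to $p.$ Then $z(g)\equiv0\bmod p$ if $p\nmid n.$ A character
takes congruent values, modulo any prime above $p,$ at an element and at its
$p$-regular part, so (i) follows.

In \eqref{E:norm} each $l_i$ divides $n.$ The corresponding factor has level
$l_i|C|$ and is integral over $\bbZ_{(p)}[j(l_i\tau)],$ hence over
$\bbZ_{(p)}[j].$ This gives (ii). Finally (iii) holds for $F^\nu$ by P.iii),
and for $W(A)$ because $A$ is effective.
\end{proof}

\section{Wild elements}\label{S:wild}

If $p$ divides the order of $g$ then $z(g)$ need not vanish modulo $p$ at all
the cusps. This turns out to be harmless, because at the remaining cusps
there are genera with denominators.

\begin{lemma}\label{L:wild}
Suppose $p^a$ divides the order of $g,$ $a\ge1,$ and put $r=p^{-a}.$ There is
a spin manifold $Y$ with $p_1(Y)=0$ and an action of $\langle g\rangle$ such
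that $Y^i$ is a $\langle g\rangle$-manifold for all even $i,$ and such that
the following holds. If $p^a\nmid c$ then there is a non-zero
$\lambda\in p\bbZ_{(p)}$ with
\[
\lambda^i\,\big(W(Y^i)(g)/b_0(r)^i\big)\big|\gamma\equiv1\bmod p
\qquad\text{for all even }i.
\]
\end{lemma}

\begin{proof}
Put $\delta=p^a+1$ and let $Y\subset\bbP^{\delta^2-1}$ be the smooth
hypersurface
\[
z_0^{\delta-1}z_1+z_1^\delta+\dots+z_{\delta^2-1}^\delta=0,
\]
with $g$ multiplying $z_0$ by $e^{2\pi ir}.$ If $x$ is the hyperplane class
then $c_1=(\delta^2-\delta)x$ is even and $p_1=0.$ The action lifts to the
spin structure up to sign, so it lifts on even powers of $Y.$ The fixed set
consists of the point $[1:0:\dots:0]$ and the hyperplane section
$P=\{z_0=0\},$ of complex dimension $N=\delta^2-3.$

Let $\theta=\{cr\}\ne0.$ After division by $b_0(r)$ the point contributes
$\pm b_0(r)^N|\gamma,$ which has integral coefficients. Since $c_1(P)$ is an
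odd multiple of $x,$ \eqref{E:twisted} shows that $P$ contributes
\[
\pm\int_P\operatorname{Td}(P)\operatorname{ch}(E)\,e^{-\theta x}
=\pm\sum_{l=0}^N\binom{-\theta}l
\int_P\operatorname{Td}(P)\operatorname{ch}(E)(e^x-1)^l.
\]
Here $E$ is a series in $q^r$ with coefficients in $K(P)\otimes\bbZ[\xi],$
and has rank $1.$ By Riemann--Roch the integrals on the right have integral
coefficients, and the last is $\delta,$ which is prime to $p.$ Since $p$
divides the denominator of $\theta,$ the $p$-adic valuation of
$\binom{-\theta}l$ is strictly decreasing in $l.$ So we may take
$\lambda^{-1}=\delta\binom{-\theta}N.$
\end{proof}

Two facts about the reduction of modular curves will be used. Let
$N=p^bN'$ with $N'\ge3$ prime to $p.$ Let $\cS$ now be the graded ring of
$p$-integral forms on $\Gamma(N)$ with coefficients in $\bbQ(\zeta_N),$ so
that $\cX=\operatorname{Proj}\cS$ is the normal model of the modular curve
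over $\bbZ_{(p)}[\zeta_N].$ Fix a prime $\mathfrak p$ above $p.$
\begin{enumerate}
\item[M.i)] The irreducible components of the fibre of $\cX$ at $\mathfrak p$
all pass through each supersingular point and are otherwise disjoint. The
valuation of a form along a component is the $\mathfrak p$-adic valuation of
its expansion at any cusp on that component
\cite[Chapters 10 and 13]{KM}.
\item[M.ii)] If $h$ has level $p^aN'$ and $p^a\mid c$ then the expansions of
$h$ and $h|\gamma$ have the same $\mathfrak p$-adic valuation
\cite[VII, Corollaire 3.12]{DR}.
\end{enumerate}

Let $\cB$ be the graded $\bbZ_{(p)}$-algebra spanned by the genera of the
rationally string $G$-manifolds of dimension divisible by $576.$

\begin{proposition}\label{P:wild}
The series $z$ of Proposition~\ref{P:tame} is nilpotent in $\cB[F]/p.$
\end{proposition}

\begin{proof}
Take $N$ sufficiently divisible that evaluation at the elements of $G$ embeds
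$\cB[F]$ in a product of copies of the domain $\cS\otimes\bbQ.$ If $z$ is not
nilpotent then some prime ideal of $\cB[F]$ contains $p$ but not $z.$ It
contains the kernel of evaluation at some $g.$ So there is a valuation ring
$R$ of the fraction field of $\cS$ which contains the value at $g$ of every
element of $\cB[F],$ and in which $z(g)$ is a unit and $p$ is not. Since
$\cA_p\subset\cB,$ $R$ contains $\cS.$ The homogeneous elements of $\cS$ in
its maximal ideal define a point $x\in\cX$ of characteristic $p$ at which
$z(g)$ does not vanish, and $\mathcal O_{\cX,x}\subset R.$

Let $p^a$ be the exact power of $p$ dividing the order of $g.$ By
Proposition~\ref{P:tame}(i), (ii) and M.ii), $z(g)$ vanishes on every
component containing a cusp with $p^a\mid c.$ So by M.i) $x$ is not
supersingular, and it lies on a single component, all of whose cusps have
$p^a\nmid c.$ In particular $a\ge1.$ By Proposition~\ref{P:tame}(iii) $x$ is
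not itself a cusp.

Apply Lemma~\ref{L:wild} at a cusp on this component, with $i$ sufficiently
divisible, and put $y=W(Y^i)(g).$ Let $E$ be the power of $E_{p-1},$ or of
$E_4$ if $p\le3,$ for which $b_0(r)^iE$ has the weight of $y.$ Then
$E\equiv1\bmod p,$ and $E$ does not vanish at $x$ since $x$ is not
supersingular. The form $b_0(r)^i$ has no horizontal zeros away from the
cusps, and has valuation zero along the component by \eqref{E:twisted}. Since
$\cX$ is normal, it is regular and non-zero at $x.$ For the same reason the
function $\lambda^iy/(b_0(r)^iE),$ which reduces to $1$ on the component, is a
unit at $x.$ Thus $\lambda^iy$ is regular and non-zero at $x,$ as is $z(g),$
and it follows that $\lambda^iy$ is a unit in $R.$

The formula $v(t)=\sup\{l/l':t^{l'}\in p^lR,\ l'\ge1\}$ defines a valuation
on $R[1/p]$ with values in $\bbR\cup\{\infty\},$ and we have shown that
$v(y)<0.$ On the other hand, with $C=\langle g\rangle,$ the genus of
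$G\times_C(\epsilon_C\times Y^{il})$ at $g$ is a fixed non-zero integer times
$\sum_\kappa y_\kappa^l.$ Here the $y_\kappa$ are the values of $W(Y^i)$ at
the conjugates of $g$ in $C,$ so $y$ is among them. These genera lie in $R,$
so the power sums have valuation bounded below. Hence the series
$\sum_\kappa(1-y_\kappa t)^{-1}$ converges for $v(t)>0.$ This is impossible,
since it is a rational function with a pole at $t=1/y.$
\end{proof}

\section{Construction of Monster manifolds}\label{S:construction}

It remains to combine the rational result with the congruences.

\begin{theorem}\label{T:power}
If $F\in R(G)[[q]]$ is positive of weight $k$ then, for some $m\ge1,$
$F^m=W(X)$ for a connected, effective, rationally string $G$-manifold $X$ of
dimension $2km.$
\end{theorem}

\noindent Condition P.iii) is necessary for the conclusion, by
\S\ref{S:cusps}.

\begin{proof}
Replacing $F$ by a power, we may assume that $288\mid k.$ Fix $p,$ let $A$ be
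given by Proposition~\ref{P:tame} and write $a=W(A).$ Let $\cI\subset\cB$ be
the ideal spanned by the genera of effective manifolds, so $a\in\cI.$

By P.ii) $F$ is integral over $\cA_p,$ so $\cB[F]$ is generated as a
$\cB$-module by finitely many powers $F^i.$ At an element of order $n$ both
$F$ and $a$ satisfy N.i) and vanish at the cusps with $n\nmid c.$ So by
Lemma~\ref{L:bound} and Theorem~\ref{T:rational}, $F^lF^i$ and $a^lF^i$ lie
in $\cI\otimes\bbQ$ once $l$ is large. Fixing such an $l,$ there is an $s$
with
\begin{equation}
p^sF^l\,\cB[F]\subset\cI,\qquad p^sa^l\,\cB[F]\subset\cI.
\label{E:conductor}
\end{equation}
By Proposition~\ref{P:wild}, $F^\nu-a$ is nilpotent modulo $p.$ So for large
$r$ the elements $f=F^{\nu p^r}$ and $a'=a^{p^r}$ are congruent modulo
$p^s\cB[F].$ Taking also $p^r\ge l,$ \eqref{E:conductor} gives
\[
f^2=(a')^2+(f-a')(f+a')\in\cI.
\]
Thus some power of $F,$ multiplied by an integer prime to $p,$ is the genus
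of an effective rationally string $G$-manifold.

Apply this for one prime, obtaining the genus $NF^{m_0},$ and then for each
prime dividing $N.$ Let $m$ be a common multiple of the exponents. Taking
powers of the manifolds, we obtain multiples of $F^m$ by integers with no
common factor. An integral combination has genus $F^m,$ and it is made
connected as in the proof of Theorem~\ref{T:rational}.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
By Lemma~\ref{L:Thompson} the series $F=(\Delta V^\natural)^{24}$ is positive
of weight $288.$ So Theorem~\ref{T:power} gives a manifold $X$ of dimension
$24\ell,$ $\ell=24m,$ with $W(X)=\Delta^\ell(V^\natural)^{\otimes\ell}.$ That
is, $Z(X)=(V^\natural)^{\otimes\ell},$ or
\[
\ind\Big(D\otimes\bigotimes_{i\ge1}S_{q^i}T_{\bbC}X\Big)
=\big(1+V_2^\natural q^2+\cdots\big)^\ell.
\]
The remaining statements are read off from the first three coefficients.
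\end{proof}

If multiples are allowed then no tensor power is needed.

\begin{corollary}
For every rational form $\varphi$ of level one and sufficiently large weight
$k,$ a positive multiple of $\varphi\Delta V^\natural$ is the Witten genus of
a connected, effective, rationally string $\bbM$-manifold of dimension
$2k+24.$
\end{corollary}

\begin{proof}
By Lemmas~\ref{L:Thompson} and \ref{L:bound} this series satisfies the
condition in Theorem~\ref{T:rational}.
\end{proof}

\appendix
\section{Removing the Pontryagin class}\label{A:kill}

\begin{proposition}\label{P:kill}
If $M$ is an effective $G$-manifold then a positive multiple of $W_0(M)$ is
the genus of an effective rationally string $G$-manifold of the same
dimension.
\end{proposition}

\begin{proof}
Let $\Omega_*$ be the rational bordism group of effective $G$-manifolds. If
$u\in H^j(M/G;\bbQ)$ then a multiple $Nu$ comes from a stable cohomotopy class
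of $M/G.$ This is represented by an invariant map $M\times\bbR^a\to S^{j+a},$
constant near infinity, which may be taken smooth. The preimage of a regular
value is an effective $G$-manifold $P$ with
$TP\oplus\bbR^{j+a}\cong TM\oplus\bbR^a,$ and we set $u\cap[M]=[P]/N.$ This is
the usual action of stable cohomotopy on a homology theory.

Since $p_1(M)\in H^4(M;\bbQ)^G=H^4(M/G;\bbQ),$ we obtain an operator
\[
\partial:\Omega_*\longrightarrow\Omega_{*-4},\qquad
\partial[M]=p_1(M)\cap[M].
\]
It obeys the Leibniz rule for products with ordinary spin manifolds. The
fixed set of $g$ in $P$ is dual to $Nu$ in the fixed set in $M,$ with the
same normal bundle. So \eqref{E:Lefschetz} gives
$W(M)=\sum_jG_2^jW_0(\partial^jM)/j!.$ The class $S=-[K3]/48$ has
$\partial S=1$ and $W(S)=G_2.$ It follows that
\[
M'=\sum_j(-S)^j\,\partial^jM/j!
\]
satisfies $\partial M'=0$ and $W(M')=W_0(M).$ It therefore suffices to show
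that if $\partial[M]=0$ then a multiple of $M$ is bordant to an effective
rationally string $G$-manifold.

In that case the manifold $P$ dual to a suitable multiple of $p_1$ bounds an
effective $G$-manifold $Q.$ Attach $Q$ to $M$ along $P\to M$ to form a compact
$G$-space $K.$ The stable tangent bundles glue to an equivariant spin bundle
$\tau$ over $K,$ with faithful isotropy representations. For a space $E$ over
$B=K/G$ let $h_*(E)$ be the rational bordism group of manifolds $X$ with an
action of $G,$ an equivariant map to $K,$ an isomorphism of $TX$ with the
pull-back of $\tau$ after adding trivial representations, and a lift of
$X/G\to B$ to $E.$ Such an $X$ is an effective $G$-manifold. Cutting along
regular levels of invariant functions gives Mayer--Vietoris sequences, so
$h_*$ is a homology theory on spaces over $B.$ It has cap products with
rational cohomology classes, as above.

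Let $E\to B$ be the homotopy fibre of $p_1(\tau):B\to K(\bbQ,4).$ Its fibre
$K(\bbQ,3)$ is a rational 3-sphere, and its Euler class is $p_1(\tau).$ Cap
product with the Thom class is a map $h_*(B,E)\to h_{*-4}(B).$ It is an
isomorphism over any open set on which $E$ is fibre homotopy trivial, hence
over $B$ by Mayer--Vietoris. So there is an exact sequence
\[
h_*(E)\longrightarrow h_*(B)\xrightarrow{\ p_1(\tau)\cap\ }h_{*-4}(B).
\]
The class $[M]$ maps to zero because $P$ bounds $Q$ in $K.$ A multiple of it
therefore comes from a manifold $X$ with $X/G$ mapping to $E,$ and then
$p_1(X)=0$ rationally.
\end{proof}

\section{Thompson series}\label{A:Thompson}

Let $g\in\bbM$ have order $n$ and let $T_g=V^\natural(g)\in q^{-1}+q\bbZ[[q]].$
The conjecture of Conway and Norton \cite{CN}, proved by Borcherds
\cite{Borcherds}, gives the following. There is a divisor $h$ of
$\gcd(n,24)$ such that $\Gamma_0(n)$ multiplies $T_g$ by $h$th roots of
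unity. Moreover $T_g$ generates the function field of a group
$\Gamma_g\supset\Gamma_0(nh)$ of genus zero, whose elements are represented by
matrices
\begin{equation}
\begin{pmatrix}a'\varepsilon&b'/h\\c'n&d'\varepsilon\end{pmatrix}
\label{E:CN}
\end{equation}
of determinant $\varepsilon.$ Here $a',b',c',d'\in\bbZ$ and $\varepsilon$ is
an exact divisor of $n/h.$

\begin{lemma}\label{L:Thompson}
The function $T_g$ is invariant under $\Gamma_0(n^2)$ and $T_g^{24}$ is
invariant under $\Gamma_0(n).$ For each $\gamma\in\SL,$ $T_g|\gamma$ has
algebraic integer coefficients and is $O(q^{-1/e}),$ where $e=n/\gcd(c,n).$
\end{lemma}

\begin{proof}
The first statement is immediate. If $T_g$ has a pole at $\gamma\infty$ then
$\gamma\infty=U\infty$ for a matrix $U$ in $\Gamma_g$ of the form
\eqref{E:CN}. The first column of $\gamma$ is then
$\pm(a',c'n/\varepsilon)/\delta,$ where $\delta=\gcd(a',c'n/\varepsilon).$ So
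$e$ divides $\varepsilon\delta,$ while $U^{-1}\gamma$ acts as
$\tau\mapsto\tau/\varepsilon\delta^2+\text{const}.$ The pole therefore has
order $1/\varepsilon\delta^2\le1/e.$

For the statement about coefficients it suffices to show that $T_g$ is
integral over $\bbZ[j].$ The finitely many translates of $j$ under $\Gamma_g$
have the form $j(\lambda\tau+\mu)$ with $\lambda>0$ and $\mu$ rational, so
they are integral over $\bbZ[j].$ Multiply them together and then take the
product of the Galois conjugates. This gives a function $J\in\bbQ(T_g),$
integral over $\bbZ[j],$ with expansion in $\pm q^{-l}(1+q\bbZ[[q]])$ for
some $l>0.$ Since $\bbZ[[q]]=\bbZ[[1/T_g]],$ Fatou's lemma on rational power
series with integer coefficients \cite{Fatou} gives polynomials $P,Q$ over
$\bbZ$ with $P(0)=0,$ $Q(0)=1$ and $Q(1/T_g)=J\,P(1/T_g).$ Multiplying by a
power of $T_g$ turns this into a monic equation for $T_g$ over $\bbZ[J].$
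\end{proof}

\end{document}
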